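\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Dimension Bound\\ for Local Minimizers of the Interaction Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balagu\'e, Carrillo, Laurent and Raoul proved that if the Laplacian of a potential is as negative as $-|x|^{-\beta}$ near the origin, then every part of a local minimizer of the interaction energy has a support of Hausdorff dimension at least $\beta$. We prove this by comparing the minimizer with its own average over small balls. No Euler--Lagrange condition is needed.
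\end{abstract}

\maketitle

\section{Introduction}

Let $W:\R^N\to(-\infty,+\infty]$ be a Borel function that is bounded below. To each Borel probability measure $\mu$ on $\R^N$ it assigns the interaction energy
\[
E[\mu]:=\frac12\iint_{\R^N\times\R^N}W(x-y)\,d\mu(x)\,d\mu(y).
\]
In models of swarming and self-assembly, $W$ repels at short range and attracts at long range. The stable patterns are then described by local minimizers of $E$ for the transport distance $d_\infty$, and they may live on points, curves, surfaces or solid regions.

The main theorem of Balagu\'e, Carrillo, Laurent and Raoul \cite[Theorem 1]{BCLR} says that strong repulsion rules out thin patterns. If
\begin{equation}\label{informal}
-\Delta W(x)\ge \frac{C}{|x|^\beta}\qquad\text{near the origin},\qquad 0<\beta<N,
\end{equation}
then, under some standing hypotheses on $W$, the support of every part of a local minimizer has Hausdorff dimension at least $\beta$. Our purpose is to give a short proof of this theorem in its full generality.

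The proof in \cite{BCLR} is a pointwise study of $W*\mu$. This function is first shown to be lower semicontinuous. A mass transfer argument, which is the longest step, then shows that each point of $\supp\mu$ is a local minimum of $W*\mu$, up to null sets. A minimum principle turns this into $\Delta W*\mu\ge0$ on $\supp\mu$. Finally, this inequality is localized to bound the Riesz energy of a small piece of $\mu$. The same Euler--Lagrange condition underlies later work such as \cite{CDM,CS}, and we know of no proof of the dimension bound that avoids it.

We use instead one explicit competitor, $\mu*m_\eps$, where $m_\eps$ is the uniform probability measure on $B(0,\eps)$. The heuristic is that for a smooth potential
\[
0\le E[\mu*m_\eps]-E[\mu]=\frac{\eps^2}{2(N+2)}\iint\Delta W(x-y)\,d\mu(x)\,d\mu(y)+o(\eps^2).
\]
If $\Delta W$ is bounded above, its negative part must therefore be integrable, and by \eqref{informal} so is $|x-y|^{-\beta}$. For singular potentials there is an obstacle: the competitor averages $W$ twice, while the hypotheses of \cite{BCLR} concern a single average. We remove it by observing that the second average raises the energy by at most $O(\eps^2)$, which is affordable. The argument needs neither lower semicontinuity of $W$ nor compactness of $\supp\mu$. It does not give the pointwise information on $W*\mu$ found in \cite{BCLR}, which is of independent interest.

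Several ingredients are borrowed. The use of Fatou's lemma on approximate Laplacians, and the passage through a Riesz energy, come from \cite{BCLR}. Moving a mollifier from the measure to the kernel is a standard device; see \cite{CT,CS} for interaction energies. Testing a minimizer against a diffusion of itself is in the spirit of the flow interchange method of Matthes, McCann and Savar\'e \cite{MMS}. That finite Riesz energy bounds the dimension is Frostman's classical criterion, and for completeness we include the Cauchy--Schwarz proof of \cite[Theorem 4.27]{MP}.

The paper \cite{BCLR} has a second result: for mildly repulsive potentials, local minimizers have no smooth part of positive dimension. Carrillo, Figalli and Patacchini \cite{CFP} improved it by showing that the support is discrete, and Vlasiuk \cite{V} extended this to manifolds and to less regular kernels. As a complement, we shorten their argument for differentiable potentials on $\R^N$.

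Section 2 fixes the notation. Section 3 states and proves the dimension bound. Section 4, which is independent of Section 3, treats mild repulsion.

\section{Preliminaries on the distance $d_\infty$}

We write $\prob(\R^N)$ for the Borel probability measures on $\R^N$. A \emph{part} of $\mu\in\prob(\R^N)$ is a nonzero Borel measure $\rho$ with $0\le\rho\le\mu$. For $\mu,\nu\in\prob(\R^N)$, set
\[
d_\infty(\mu,\nu):=\inf_\pi\ \sup_{(x,y)\in\supp\pi}|x-y|,
\]
where $\pi$ runs over the probability measures on $\R^N\times\R^N$ with marginals $\mu$ and $\nu$. We call $\mu$ a \emph{local minimizer} if there is $\eps_0>0$ such that $E[\mu]\le E[\nu]$ whenever $d_\infty(\mu,\nu)<\eps_0$. Taking for $\pi$ the image of $\mu\otimes m_\eps$ under $(x,u)\mapsto(x,x+u)$, we see that
\begin{equation}\label{close}
d_\infty(\mu,\mu*m_\eps)\le\eps .
\end{equation}

The Hausdorff measure $\Haus^\beta(A)$ is the limit as $t\to0$ of $\inf\sum_i(\diam U_i)^\beta$, the infimum being over countable covers of $A$ by sets $U_i$ of diameter at most $t$. If $\Haus^\beta(A)>0$, then $\dim_HA\ge\beta$. Throughout, $|0|^{-\beta}=+\infty$.

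\section{Strong repulsion: the lower bound on the dimension}

\subsection{Hypotheses and main theorem}

For locally integrable $W$, let $W_\eps:=W*m_\eps$, so that $W_\eps(x)$ is the mean of $W$ over $B(x,\eps)$. As in \cite{BCLR}, the approximate and generalized Laplacians are
\[
-\Delta^\eps W:=\frac{W-W_\eps}{c_\eps},\qquad c_\eps:=\frac{\eps^2}{2(N+2)},\qquad
-\Delta^0W:=\liminf_{n\to\infty}\big(-\Delta^{1/n}W\big).
\]

\begin{definition}
The potential $W$ is \emph{$\beta$-repulsive at the origin} if there are $C,r>0$ such that
\begin{equation}\label{rep}
-\Delta^0W(x)\ge C|x|^{-\beta}\qquad\text{for all }|x|<r.
\end{equation}
At $x=0$ this means $-\Delta^0W(0)=+\infty$.
\end{definition}

We keep the labels of \cite{BCLR} for the hypotheses. Their hypothesis (H2), that $W$ is lower semicontinuous, is not needed.
\begin{enumerate}
\item[(H1)] $W$ is bounded below.
\item[(H3)] There is $M>0$ such that $\int_{B(x,1)}W(y)\,dy\le M$ for all $x\in\R^N$.
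\item[(H4)] There is $C^*>0$ such that $\Delta^\eps W(x)\le C^*$ for all $x\in\R^N$ and $\eps\in(0,1)$.
\end{enumerate}

\begin{theorem}\label{main}
Let $W$ satisfy {\rm(H1)}, {\rm(H3)} and {\rm(H4)}, and be $\beta$-repulsive at the origin with $0<\beta<N$. Then every local minimizer $\mu$ satisfies
\begin{equation}\label{riesz}
\iint_{|x-y|<r}\frac{d\mu(x)\,d\mu(y)}{|x-y|^\beta}\le\frac{2C^*}{C},
\end{equation}
and $\Haus^\beta(A)=+\infty$ for every Borel set $A$ with $\mu(A)>0$. In particular, $\dim_H\supp\rho\ge\beta$ for every part $\rho$ of $\mu$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[The energy bound]
Adding a constant to $W$ changes neither the local minimizers nor $\Delta^\eps W$, so we may assume $W\ge0$. Let $\sigma$ be the image of $\mu\otimes\mu$ under $(x,y)\mapsto x-y$. By Tonelli's theorem and the symmetry of $m_\eps$,
\[
2E[\mu]=\int W\,d\sigma,\qquad 2E[\mu*m_\eps]=\int W_\eps*m_\eps\,d\sigma .
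\]
Hypothesis (H4) says that $W_\eps\le W+C^*c_\eps$. Convolving this inequality with $m_\eps$ gives
\begin{equation}\label{twice}
W_\eps*m_\eps\le W_\eps+C^*c_\eps .
\end{equation}
For $\eps<\min(\eps_0,1)$, minimality and \eqref{close} give $E[\mu]\le E[\mu*m_\eps]$, and hence
\[
\int W\,d\sigma\le\int W_\eps\,d\sigma+C^*c_\eps .
\]
Since $W_\eps$ is bounded by (H3), we may subtract its integral. Dividing by $c_\eps$ and adding $C^*$, we get
\[
\int\big(C^*-\Delta^\eps W\big)\,d\sigma\le2C^*.
\]
The integrand is nonnegative by (H4). By \eqref{rep}, its lower limit along $\eps=1/n$ is at least $C|z|^{-\beta}$ at each $z\in B(0,r)$. Fatou's lemma now yields $C\int_{B(0,r)}|z|^{-\beta}\,d\sigma(z)\le2C^*$, which is \eqref{riesz}.
\end{proof}

\begin{proof}[From energy to dimension]
This step is classical. By \eqref{riesz}, the diagonal is $\mu\otimes\mu$-null. So $\mu$ has no atoms and, by dominated convergence,
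\[
I(t):=\iint_{|x-y|\le t}\frac{d\mu(x)\,d\mu(y)}{|x-y|^\beta}\longrightarrow0\qquad\text{as }t\to0.
\]
Let $(U_i)$ be a countable cover of $A$ by sets of diameters $d_i\le t$. Choose disjoint Borel sets $A_i\subset\overline{U_i}$ whose union is $A$. We discard the indices with $d_i=0$, for which $\mu(A_i)=0$. By the Cauchy--Schwarz inequality,
\[
\mu(A)^2\le\Big(\sum_id_i^\beta\Big)\Big(\sum_i\frac{\mu(A_i)^2}{d_i^\beta}\Big)\le\Big(\sum_id_i^\beta\Big)\,I(t),
\]
because the sets $A_i\times A_i$ are disjoint and $|x-y|\le d_i\le t$ on $A_i\times A_i$. Letting $t\to0$ shows that $\Haus^\beta(A)=+\infty$ if $\mu(A)>0$. For a part $\rho$ of $\mu$, take $A=\supp\rho$, which has $\mu(A)\ge\rho(A)>0$.
\end{proof}

\subsection{Potentials that grow at infinity}

The same proof gives the local version stated in \cite[Remark 1]{BCLR}. It uses the following weaker hypotheses.
\begin{enumerate}
\item[(H3-loc)] $W$ is locally integrable.
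\item[(H4-loc)] For each compact set $K$ there is $C_K^*>0$ such that $\Delta^\eps W\le C_K^*$ on $K$ for all $\eps\in(0,1)$.
\end{enumerate}

\begin{corollary}
If $\mu$ has compact support, Theorem {\rm\ref{main}} holds with {\rm(H3-loc)} and {\rm(H4-loc)} in place of {\rm(H3)} and {\rm(H4)}. In \eqref{riesz} one takes $C^*=C_K^*$, where $K$ is the closed $1$-neighborhood of $\supp\mu-\supp\mu$.
\end{corollary}

\begin{proof}
The measure $\sigma$ is carried by the compact set $S=\supp\mu-\supp\mu$. On $S$, the function $W_\eps$ is bounded by (H3-loc), and \eqref{twice} only uses the bound on $\Delta^\eps W$ at points of $K$. The proof above therefore applies unchanged.
\end{proof}

The standard examples, checked in \cite[Section 3.3]{BCLR}, are the potentials $-|x|^\alpha/\alpha+\psi(x)$ that are bounded below, with $2-N<\alpha<2$ and $\psi\in C^3(\R^N)$. The first term is read as $-\log|x|$ when $\alpha=0$. For these potentials $\beta=2-\alpha$.

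\section{Mild repulsion implies a discrete support}

\begin{theorem}\label{mild}
Let $W(x)=w(|x|)$ be bounded below, with $w(0)$ finite. Suppose that $w$ is differentiable with $w'\ne0$ on some interval $(0,R)$, and that $w(s)-w(0)=o(s^2)$ as $s\to0$. If $\mu$ is a local minimizer with $E[\mu]<\infty$, then every point of $\supp\mu$ is isolated.
\end{theorem}

This covers the potentials of \cite[Theorems 2 and 3]{BCLR}. Indeed, there $w$ is $C^1$ with $w'(s)=O(s^{\alpha-1})$ for some $\alpha>2$. Moreover $w(s)=-h(s^2)$ with $h$ increasing and strictly convex near $0$, so $w'(s)<0$ for small $s>0$. Finite energy is also assumed in their proof, through \cite[Lemma 4]{BCLR}.

Inequality \eqref{cpd} below goes back to \cite{Bj,CFP}, and we derive it as in \cite{V}. The choice of three points is that of \cite{CFP}. Our only change is to finish by taking a derivative, in place of a geometric study of the admissible triangles.

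\begin{proof}
We may assume that $W(0)=0$. Suppose that $\supp\mu$ has an accumulation point, which we translate to the origin. Let $B$ be an open ball centered at $0$ with $\diam B<\min(\eps_0,R)$.

Let $\nu=f\mu$, where $f$ is a bounded Borel function that vanishes outside $B$ and has $\int f\,d\mu=0$. For small $t>0$, the measures $\mu\pm t\nu$ are probability measures that agree with $\mu$ outside $B$. Their distance to $\mu$ is at most $\diam B$, since mass need only be moved inside $B$. As $W(x-y)$ is $\mu\otimes\mu$-integrable,
\[
0\le E[\mu+t\nu]+E[\mu-t\nu]-2E[\mu]=t^2\iint W(x-y)\,d\nu(x)\,d\nu(y).
\]
Given $x_1,x_2,x_3\in B\cap\supp\mu$ and real numbers with $a_1+a_2+a_3=0$, take $f=\sum_ia_i\mathbf 1_{B(x_i,s)}/\mu(B(x_i,s))$ and let $s\to0$. Since $W$ is continuous on $B(0,R)$, we obtain
\begin{equation}\label{cpd}
\sum_{i<j}a_ia_jW(x_i-x_j)\ge0 .
\end{equation}

Choose nonzero $y_n\in B\cap\supp\mu$ such that $y_n\to0$ and $y_n/|y_n|$ converges to a unit vector $e$. Fix a term $x$ of this sequence with $x\cdot e>0$. For $a\in\R$, apply \eqref{cpd} to the points $x$, $y_n$, $0$ with weights $a$, $|y_n|^{-1}$, $-a-|y_n|^{-1}$:
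\[
a\,\frac{W(x-y_n)-W(x)}{|y_n|}-a^2W(x)-\big(1+a|y_n|\big)\frac{W(y_n)}{|y_n|^2}\ge0 .
\]
The last term tends to $0$, so $-a\,\nabla W(x)\cdot e-a^2W(x)\ge0$ for every $a\in\R$. This forces $\nabla W(x)\cdot e=0$. But $\nabla W(x)\cdot e=w'(|x|)\,(x\cdot e)/|x|\ne0$, a contradiction.
\end{proof}

\end{document}
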